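# Height of a solid–liquid–vapour contact line on stripes of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the averaged height of a contact line on a wall with vertical stripes, using the full nonlinear capillary Hamiltonian with gravity. For every pattern of wetting stripes, the height exceeds that of the Cassie meniscus by an amount bounded above and below by multiples of one Fourier sum. For narrow stripes of any strength, equidistant or random, we derive the leading logarithmic correction with its exact coefficient. For equidistant stripes at fixed density we obtain the exact term of first order in the period. It follows that the density at which the height ceases to be linear in the density has a positive limit for narrow stripes, whereas the estimate of Andersen and Bréchet tends to zero.

PACS numbers: 68.03.Cd, 68.08.Bc.

## 1. Introduction

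Chemical defects on a solid deform the line along which a liquid surface meets it. This affects coating, printing and the measurement of contact angles. A basic question is when the defects act one by one and when they act together. The simplest setting is a plate with vertical stripes, dipped vertically into a liquid.

Andersen and Bréchet [1] simulated this system for stripes of width $a$ and density $c$. They identified collective pinning with a nonlinear dependence of the averaged height on $c$. They proposed that it begins at $c^*=e\,a/H$, where $H$ is the difference between the capillary rises on the two pure materials, and conjectured a similar estimate for random defects. They also gave a two-dimensional mean field formula for the height, based on a trial profile and without an error estimate.

Three other lines of work bear on the problem.

- Cassie's law [2] gives the effective contact angle of a fine pattern, and was applied to striped plates in [3]. It has been justified for drops by homogenization [4], with convergence rates in [5]. These results cover more general surfaces than ours but do not identify a correction term.
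- The harmonic elasticity of the line [6] is known exactly in the presence of gravity [7], and anharmonic terms have been computed perturbatively [8]. These expansions require small deformations, which strong stripes do not produce.
- Without gravity, Boruvka and Neumann [9] found the exact surface near periodic stripes. Simulations without gravity are reported in [10].

We keep gravity and finite contrast together, and obtain formulas for the height with proved error bounds. To our knowledge these are the first such results beyond the Cassie term.

## 2. The macroscopic Hamiltonian of a striped wall

The wall is the plane $x=0$ and the liquid surface is $z=h(x,y)$, $x>0$, with period $M$ in $y$. Let $\beta(y)$ be the cosine of the local Young angle. We assume only that $\beta$ is measurable and $|\beta|\le b<1$. Up to a constant, the Hamiltonian of [1] is

$$
\mathcal H=\int_0^\infty\!\!\int_0^M\Big[\tfrac12\rho g h^2+\gamma\big(\sqrt{1+|\nabla h|^2}-1\big)\Big]dy\,dx-\gamma\int_0^M\beta\,h(0,y)\,dy .
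$$

Lengths are measured in units of $\ell=\sqrt{\gamma/\rho g}$, which is $\kappa/\sqrt2$ in the notation of [1]. Brackets denote the average over $y$, and $\int$ without limits means $\int_0^\infty dx$. Constants $C$ and $O(\cdot)$ depend only on $b$, except in Theorem 3 and its proof. We seek $\bar h=\langle h(0,\cdot)\rangle$.

Put

$$
p=-\frac{\nabla h}{W},\qquad W=\sqrt{1+|\nabla h|^2}=\frac1{\sqrt{1-|p|^2}},\qquad J(p)=Wp=-\nabla h .
$$

Equilibrium means $\operatorname{div}p=-h$, with $p_1=\beta$ on the wall. More precisely,

$$
\int\langle h\phi-p\cdot\nabla\phi\rangle=\langle\beta\,\phi(0,\cdot)\rangle \tag{1}
$$

for every integrable $\phi$ with integrable gradient. This is the exact boundary condition of $\mathcal H$. The condition on $\partial_xh$ imposed in the simulations of [1] omits the slope of the line along the wall.

For smooth $\beta$ and a finite reservoir, a smooth solution exists and obeys the comparison principle [11]. We pass to our setting by approximation. Comparison with the solutions for $\beta=\pm b$ gives $|h|\le\sqrt2e^{-x}$ in the limit. Interior estimates [12] make $h$ smooth for $x>0$, with exponentially decaying gradient. The choice $\phi=h$ bounds $\int\langle|\nabla h|^2/W\rangle$, so $\nabla h$ is integrable up to the wall. The limit satisfies (1) and, by strict convexity, is the unique minimizer. Its slope may be unbounded at the stripe edges, and the proofs allow for this.

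The equation implies $\partial_x(\frac12h^2+B)=\partial_y(h_xh_y/W)$, where $B(p)=W(1-p_1^2)$. Hence the horizontal force is conserved:

$$
\langle\tfrac12h^2+B(p)\rangle=1\qquad(x>0). \tag{2}
$$

Let $\bar\beta=\langle\beta\rangle$ and $s=\sqrt{1-\bar\beta^2}$. The *Cassie meniscus* $U(x)$ is the solution for the constant $\bar\beta$. In terms of its slope angle $\psi(x)$,

$$
U=2\sin\tfrac\psi2,\qquad U'=-\tan\psi,\qquad p^0=(\sigma,0),\qquad\sigma=\sin\psi,\qquad\sigma(0)=\bar\beta .
$$

Its height at the wall is $F(\bar\beta)$, where $F(t)=2\sin(\frac12\arcsin t)$.

## 3. Results

Write $f=\beta-\bar\beta=\sum_{k\ne0}f_ke^{iky}$ and $\omega_k=\sqrt{1+k^2}$, and let $Z'=f$. Define

$$
\mathcal S=\sum_k\frac{|f_k|^2}{\omega_k},\qquad
\mathcal S_2=\sum_k\frac{|f_k|^2}{\omega_k^2},\qquad
\mathcal K=\int_0^\infty\frac{\langle|Z(y+t)-Z(y)|^3\rangle}{t^3}\,dt .
$$

**Theorem 1.** *For every pattern, $|\bar h-F(\bar\beta)|\le C\mathcal S$. If $\beta\ge0$, then also*

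$$
\bar h-F(\bar\beta)\ge\bar\beta^3\mathcal S/C .
$$

**Theorem 2.** *For every pattern,*

$$
\bar h=F(\bar\beta)+\frac{\bar\beta}{(1-\bar\beta^2)^2}\,\mathcal S+O(\mathcal S_2+\mathcal K).
$$

The coefficient is the one suggested by second order perturbation theory with the short-wavelength stiffness $s^2|k|$ of [6,7]. The theorem bounds the error at finite contrast, and for narrow stripes this error is smaller than $\mathcal S$ by a logarithm.

Let the stripes have angle $\theta'$ on a background of angle $\theta\ne\theta'$. Set $\Delta=\cos\theta'-\cos\theta$ and $\beta_c=\cos\theta+c\Delta$. *Equidistant* stripes have width $a$ and period $d=a/c$. For *random* stripes, the period $M\ge\ell$ is divided into cells of width $a$, each of which is a stripe independently with probability $c$.

**Corollary 1.** *Uniformly for $a\le\ell$ and $0<c\le1$, equidistant stripes give*

$$
\bar h=\ell F(\beta_c)+\frac{\beta_c\Delta^2}{\pi(1-\beta_c^2)^2}\,ac\,\ln\frac{\min(d,\ell)}a+O(\Delta^2ac). \tag{3}
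$$

*Random stripes give, with $V=c(1-c)$ and uniformly in $M$,*

$$
\mathbb E\bar h=\ell F(\beta_c)+\frac{\beta_c\Delta^2}{\pi(1-\beta_c^2)^2}\,aV\ln\frac\ell a+O(\Delta^2aV). \tag{4}
$$

*Proof.* Let $\operatorname{sinc}t=t^{-1}\sin t$. For sums over nonzero $k\in(2\pi/L)\mathbb Z$ and $a\le\min(L,1)$,

$$
\sum\frac{\operatorname{sinc}^2(ka/2)}{\omega_k}=\frac L\pi\Big[\ln\frac{\min(L,1)}a+O(1)\Big],\qquad\sum\frac1{\omega_k^2}\le\frac L2 .
$$

To obtain the first formula, replace $\operatorname{sinc}^2$ by $1$ for $|k|\le2\pi/a$ and by $0$ otherwise, at a cost $O(L)$. Then compare with an integral if $L\ge1$, and with the harmonic series if $L<1$. Below, $I=Z(y+t)-Z(y)$ and $t_a=\min(a,t)$.

For equidistant stripes, $L=d$ and $|f_k|^2=\Delta^2c^2\operatorname{sinc}^2(ka/2)$. Also $|I|\le|\Delta|t_a$ and $\langle|I|\rangle\le2|\Delta|ct$, so $\mathcal K\le4|\Delta|^3ac$. Theorem 2 gives (3).

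For random stripes, $L=M$ and $\mathbb E|f_k|^2=\Delta^2V(a/M)\operatorname{sinc}^2(ka/2)$. Now $I/\Delta$ is a sum of independent centred Bernoulli variables with weights $\lambda_j$. Here $\lambda_j$ is the overlap of $[y,y+t]$ with cell $j$ and its periodic copies, minus $ta/M$. Thus $|\lambda_j|\le t_a$ and $\sum|\lambda_j|\le2t$, which gives

$$
\mathbb EI^2\le2\Delta^2Vt_at,\qquad\mathbb EI^4\le C\Delta^4V(t_at)^2 .
$$

By Cauchy–Schwarz, $\mathbb E|I|^3\le C|\Delta|^3V(t_at)^{3/2}$, so $\mathbb E\mathcal K\le C|\Delta|^3aV$.

It remains to replace $\bar\beta$ by its mean $\beta_c$. This costs $O(\Delta^2aV)$, because $\mathbb E(\bar\beta-\beta_c)^2=\Delta^2Va/M$ and

$$
2|\bar\beta-\beta_c|\,\mathcal S\le(\bar\beta-\beta_c)^2+\mathcal S^2,\qquad \mathcal S^2\le\langle f^2\rangle\mathcal S_2\le\mathcal S_2 .\qquad\square
$$

At fixed density the logarithm in (3) is of order one, and we can find the whole first order term. Let $\xi_1<\xi_2$ be the numbers $\operatorname{artanh}\cos\theta$ and $\operatorname{artanh}\cos\theta'$ in increasing order, and let $\xi_C=\operatorname{artanh}\beta_c$. On the rectangle

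$$
Q=\{\xi+i\tau:\ \xi_1<\xi<\xi_2,\ |\tau|<\pi/2\},
$$

let $G$ be the Dirichlet Green function of $-\nabla^2$ with pole at $\xi_C$.

**Theorem 3.** *Fix $\theta\neq\theta'$ in $(0,\pi)$ and $0<c<1$. For equidistant stripes, as $d/\ell\to0$,*

$$
\bar h=\ell F(\beta_c)+\Lambda d+o(d),\qquad
\Lambda=(1-\beta_c^2)\iint_QG^2\sinh2\xi\;d\xi\,d\tau .
$$

Expanding $G$ in $\cos j\tau$ gives a series of elementary integrals:

$$
\Lambda=\frac{2(1-\beta_c^2)}\pi\sum_{j=1,3,5,\dots}\int_{\xi_1}^{\xi_2}
\left[\frac{\sinh j(\xi_<-\xi_1)\,\sinh j(\xi_2-\xi_>)}{j\sinh j(\xi_2-\xi_1)}\right]^2\sinh2\xi\,d\xi ,
$$

where $\xi_<$ and $\xi_>$ are the smaller and the larger of $\xi$ and $\xi_C$.

We can now locate the crossover. Let $\mu(c)=[\bar h-\ell F(\cos\theta)]/c$ be the lift per unit density, with $\mathbb E\bar h$ in the random case. Superposition of independent stripes means that $\mu$ is constant. Given a tolerance $\varepsilon>0$, let $c^*_\varepsilon$ be the supremum of the $c\le1$ for which any two values of $\mu$ on $(0,c]$ have ratio at most $1+\varepsilon$.

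**Corollary 2.** *For equidistant or random stripes, $\liminf_{a/\ell\to0}c^*_\varepsilon>0$. If $\theta=\pi/2$, $\theta'<\pi/2$ and $\varepsilon<\sqrt2-1$, then*

$$
\lim_{a/\ell\to0}c^*_\varepsilon=\min\left\{1,\ \frac{2\sqrt{\varepsilon(2+\varepsilon)}}{(1+\varepsilon)^2\cos\theta'}\right\}.
$$

*Proof.* By Corollary 1, uniformly in $c$,

$$
\frac{\mu(c)}\ell=\frac{F(\beta_c)-F(\cos\theta)}c+O\Big(\Delta^2\,\frac a\ell\ln\frac{2\ell}a\Big).
$$

The first term is continuous on $[0,1]$, and its modulus is at least $|\Delta|$ because $F'\ge1$. This proves the first claim. For $\theta=\pi/2$ that term equals $\cos\theta'/\cos(\psi/2)$, where $\sin\psi=c\cos\theta'$. It increases strictly with $c$, and solving $\cos(\psi/2)=1/(1+\varepsilon)$ gives the formula. $\square$

For example, $\theta=\pi/2$, $\theta'=0.5$ and $\varepsilon=0.02$ give the limit $0.44$. The estimate $e\,a/H$ tends to zero, and up to that density the relative variation of $\mu$ also tends to zero. So this estimate does not mark the onset of nonlinearity for narrow stripes. In this limit the nonlinearity is that of $F$, and involves no new length.

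Two further features of [1] can be understood. First, Theorem 1 and $\mathcal S\le\langle f^2\rangle$ give $\mu=\ell F'(\cos\theta)\Delta+O(\ell\Delta^2)$ for all $a$ and $c$. Weak stripes therefore give a nearly linear height at every density, as observed there. Second, the criterion $d\sim\ell$, which was discarded in [1], marks the point where neighbours begin to cut off the logarithm in (3). This small term is proportional to $\beta_c$, so it is further suppressed for the choice $\theta=\pi/2$ made in Figs. 1 and 2 of [1].

## 4. Mean field theory with error bounds

We take the Cassie meniscus as the mean field and prove Theorem 1. Put $v=h-U$, $r=p-p^0$ and $\bar p=(\bar\beta,0)$.

**An exact formula for the height.** Let

$$
N=J_1(p)-J_1(p^0)-r_1\sec^3\psi
$$

be the nonlinear part of the slope $-h_x$. Averaging over $y$ gives

$$
\langle r_1\rangle'=-\langle v\rangle,\qquad-\langle v\rangle'=\langle r_1\rangle\sec^3\psi+\langle N\rangle,\qquad\langle r_1\rangle(0)=0 .
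$$

Let $\chi=U/U(0)$, or $\chi=e^{-x}$ if $\bar\beta=0$. Then $\chi''=\chi\sec^3\psi$. Moreover $-\chi'/\chi=\cos(\psi/2)/\cos\psi$ lies in $[1,1/s]$, so $e^{-x/s}\le\chi\le e^{-x}$. The derivative of $\chi\langle v\rangle+\chi'\langle r_1\rangle$ is $-\chi\langle N\rangle$. Hence

$$
\chi\langle v\rangle+\chi'\langle r_1\rangle=\int_x^\infty\chi\langle N\rangle,\qquad\text{and so}\qquad\bar h-F(\bar\beta)=\int\chi\langle N\rangle. \tag{5}
$$

**Elementary inequalities.** With the unit normal $n=(p,1/W)$, direct expansion gives

$$
\mathcal E(p,p'):=(p-p')\cdot(J(p)-J(p'))=\tfrac12(W+W')|n-n'|^2\ge\tfrac12(W+W')|p-p'|^2 .
$$

Suppose $|p'|,|p''|\le b'<1$ and $|p|<1$. With constants depending on $b'$:

- (i) $W|p-p''|^j\le C\big(\mathcal E(p,p')+|p'-p''|^j\big)$ for $j=2,3$.
- (ii) For the functions $J_1$ and $B$, the remainder after the Taylor polynomial of degree $j-1$ at $p'$ is at most $CW|p-p'|^j$.

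Both are clear if $|p|\le(1+b')/2$, where all functions are smooth and $W\le C$. Otherwise $|p-p'|$ is bounded below, and it suffices that $|J_1|,B\le W$. In particular $|N|\le CW|r|^2$.

**Comparison with a trial state.** We use a nonlinear form of the Prager–Synge estimate [13]. Let $\tilde p$ have bounded divergence, normal component $\beta$ on the wall, and $|\tilde p|\le b_1=(1+b)/2$. Given a trial height $\tilde h$, define the residuals $R=J(\tilde p)+\nabla\tilde h$ and $R_0=\operatorname{div}\tilde p+\tilde h$.

The field $p-\tilde p$ has zero normal component on the wall, and its divergence is $-(h-\tilde h)-R_0$. Integrating it against $\nabla(h-\tilde h)$ gives

$$
\int\langle\mathcal E(p,\tilde p)+(h-\tilde h)^2\rangle=-\int\langle(p-\tilde p)\cdot R+(h-\tilde h)R_0\rangle .
$$

Since $\mathcal E(p,\tilde p)\ge|p-\tilde p|^2$, Cauchy–Schwarz yields

$$
\int\langle\mathcal E(p,\tilde p)+(h-\tilde h)^2\rangle\le\int\langle|R|^2+R_0^2\rangle. \tag{6}
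$$

**Upper bound.** Let $\delta=(1-b)/8$. Fix a smooth $\vartheta(x)\in[0,1]$, equal to $1$ for $x\le\delta/2$ and to $0$ for $x\ge\delta$. Let $\Gamma_t$ be the centred Gaussian density of standard deviation $t$. With $\nabla^\perp=(\partial_y,-\partial_x)$, define

$$
\zeta^0=\Gamma_{\delta x}*Z,\qquad q^0=\nabla^\perp\zeta^0 .
$$

This field is divergence free. We have $\bar\beta+q^0_1=\Gamma_{\delta x}*\beta\in[-b,b]$. The kernel producing $q^0_2$ from $f$ is $\delta(y/t)\Gamma_t(y)$ with $t=\delta x$, so $|q_2^0|\le2\delta$. Since $|p^0-\bar p|\le2x$, the field $\tilde p=p^0+\vartheta q^0$ satisfies $|\tilde p|\le b_1$.

With $\tilde h=U$, both residuals are $O(|q^0|)$ and vanish for $x\ge\delta$. The Fourier multipliers of $q^0$ have moduli $e^{-(\delta kx)^2/2}$ and $\delta^2|k|x\,e^{-(\delta kx)^2/2}$. Parseval's identity therefore gives $\int_0^1\langle|q^0|^2\rangle\le C\mathcal S$. By (6) and (i),

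$$
\int\langle W|r|^2+v^2\rangle\le C\mathcal S. \tag{7}
$$

Together with (5), this proves the upper bound.

**Lower bound.** Let $\beta\ge0$; we may assume $\bar\beta>0$. We first show that $p_1\ge0$, by Alexandrov's reflection method.

Extend $h$ evenly to $x<0$. It then solves the bulk equation with the source $2\beta$ on $x=0$. Its reflection $h^t(x,y)=h(2t-x,y)$ has its source on $x=2t$. Test the difference of the two equations with $\phi=(h^t-h)_+$ on $x<t$, extended by zero. This gives

$$
-\int_{-\infty}^t\langle\phi^2+\mathcal E(p,p^t)\mathbf 1_{\phi>0}\rangle=2\langle\beta\phi(0,\cdot)\rangle\ge0 ,
$$

so $\phi=0$. As $t>0$ is arbitrary, $h$ is nonincreasing in $x>0$, that is, $p_1\ge0$.

For $p_1\ge0$ we have $J_1(p)\ge J_1(p_1,0)+\frac12p_1p_2^2$, and $J_1(t,0)-t^3/2$ is convex on $[0,1)$. Therefore

$$
N\ge\tfrac12(p_1+2\sigma)r_1^2+\tfrac12p_1r_2^2\ge\tfrac18\sigma^3|r|^2 .
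$$

The last step follows by treating $p_1\ge\sigma/2$ and $p_1<\sigma/2$ separately, using $|r|^2\le2$. On $x\le1$ we have $\sigma\ge\bar\beta/C$ and $\chi\ge1/C$.

Choose a smooth $\varpi$ on $[0,\infty)$ that vanishes beyond $1$, with $\varpi(0)=0$ and $\varpi'(0)=1$. Set

$$
\Psi=\sum_kf_k\,\omega_k^{-2}\varpi(\omega_kx)e^{iky},\qquad\phi=\partial_x\Psi .
$$

Then $\langle f\phi(0,\cdot)\rangle=\mathcal S$ and $\int\langle|\nabla\phi|^2+\Psi^2\rangle\le C\mathcal S$. Also $|\Psi|\le C$. Indeed, its multiplier is bounded in $H^1(\mathbb R)$ as a function of $k$, uniformly in $x\le1$, so its kernel is bounded in $L^1$.

Subtract (1) for $U$ from (1) for $h$, integrate $v\phi$ by parts, and use $-v_x=r_1\sec^3\psi+N$:

$$
\mathcal S=-\int\langle r\cdot\nabla\phi+v_x\Psi\rangle\le C\mathcal S^{1/2}\Big(\int_0^1\langle|r|^2\rangle\Big)^{1/2}+C\int_0^1\langle N\rangle .
$$

Thus $\mathcal S\le C\bar\beta^{-3}\int_0^1\langle N\rangle$, and (5) completes the proof of Theorem 1. $\square$

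## 5. The leading correction to the mean field

We prove Theorem 2. Write $\mathcal R=\mathcal S_2+\mathcal K$, and let $D=\operatorname{diag}(s^{-3},s^{-1})$ be the derivative of $J$ at $\bar p$.

**The linear response.** Let $P_t$ be the Poisson kernel, and set

$$
\zeta=P_{x/s}*Z,\qquad q=\nabla^\perp\zeta,\qquad w=\sum_k\frac{f_k}{s^2\omega_k}e^{-|k|x/s+iky}.
$$

Each Fourier mode of $Dq+\nabla w$ is that of $Dq$ multiplied by $1-|k|/\omega_k\le\omega_k^{-2}$. Hence

$$
\int_0^1\langle w^2+x|q|^2+|Dq+\nabla w|^2\rangle\le C\mathcal S_2. \tag{8}
$$

The field $q$ may be unbounded, so it cannot be used directly in (6). We modify it where it is large, in the spirit of Lipschitz truncation [14].

**Truncation.** Put $Y=\zeta-\zeta^0$. The components of $q$ and $q^0$, and the function $Y/x$, all have the form

$$
\int_{\mathbb R}K(t)f(y-xt)\,dt=\frac1x\int_{\mathbb R}K'(t)\,[Z(y-xt)-Z(y)]\,dt .
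$$

The kernels $K$ are the Poisson kernel, the conjugate Poisson kernel, a Gaussian, its derivative, and the decaying primitive of $P_{1/s}-\Gamma_\delta$, up to fixed scalings. For each of them, $K'$ and $(tK)'$ are $O((1+t^2)^{-1})$.

Differentiating in $y$ or $x$ replaces $K$ by $K'/x$ or $-(tK)'/x$, so $|\nabla q|+|\nabla q^0|\le C/x$. By Minkowski's inequality, each of the five functions has norm $(\int\langle|\cdot|^3\rangle)^{1/3}$ at most

$$
\mathcal K^{1/3}\int_{\mathbb R}|t|^{2/3}|K'(t)|\,dt\le C\mathcal K^{1/3}.
$$

For a small $\alpha>0$, define

$$
m=|q|+|q^0|+\frac{|Y|}{\alpha x},\qquad\eta=\min\{1,(2-m/\alpha)_+\},\qquad\tilde q=\nabla^\perp(\zeta^0+\eta Y).
$$

Then $\tilde q=q$ where $m\le\alpha$, and $\tilde q=q^0$ where $m\ge2\alpha$. Where $m\le2\alpha$ we have $|\nabla Y|\le2\alpha$ and $|Y|\le2\alpha^2x$. There $|\nabla m|\le C/x$, and hence $|\tilde q|\le C\alpha$, with $C$ independent of $\alpha$. Fix $\alpha$ so that $C\alpha\le2\delta$.

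The function $\eta Y$ is Lipschitz and vanishes on the wall. So $\tilde q$ is divergence free with normal component $f$, and $\tilde p=p^0+\vartheta\tilde q$ is admissible in (6). Furthermore,

$$
|\tilde q|\le C\min(m,1),\qquad|\tilde q-q|^2\le Cm^3,\qquad\int\langle m^3\rangle\le C\mathcal K. \tag{9}
$$

Take $\tilde h=U+\phi$ with $\phi=\vartheta w$. The residuals vanish for $x\ge\delta$, and

$$
R_0=\vartheta'\tilde q_1+\vartheta w,\qquad
R=\vartheta(Dq+\nabla w)+O\big(|\tilde q|^2+x|\tilde q|+|\tilde q-q|+|w|\big).
$$

By (8), (9) and $\vartheta'^2\le Cx$, the right side of (6) is $O(\mathcal R)$. Using (i), (8) and (9) again,

$$
\int\big\langle W|r|^3+\min(x,1)\,W|r|^2+v^2+|Dr+\nabla\phi|^2\big\rangle\le C\mathcal R. \tag{10}
$$

**Three relations.** Let $A_1=s^{-3}\int\langle r_1^2\rangle$ and $A_2=s^{-1}\int\langle r_2^2\rangle$. By (10), we may drop cubic Taylor remainders at a cost $O(\mathcal R)$. At the same cost we may replace the coefficients of quadratic terms by their values at $x=0$.

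First,

$$
N=\tfrac32\sigma r_1^2\sec^5\psi+\tfrac12\sigma r_2^2\sec^3\psi+O(W|r|^3),
$$

so (5) gives

$$
\bar h-F(\bar\beta)=\frac{\bar\beta}{2s^2}(3A_1+A_2)+O(\mathcal R). \tag{11}
$$

Second, subtract (2) for $U$ from (2) for $h$:

$$
U\langle v\rangle+U'\langle r_1\rangle+\tfrac12\langle v^2-r_1^2\sec^3\psi+r_2^2\sec\psi\rangle=O(\langle W|r|^3\rangle).
$$

By (5), the first two terms integrate to $U(0)\int x\chi\langle N\rangle$, which is $O(\mathcal R)$. Hence

$$
A_1-A_2=O(\mathcal R). \tag{12}
$$

Third, completing the square and using (10),

$$
A_1+A_2=-2\int\langle r\cdot\nabla\phi\rangle-\int\langle\nabla\phi\cdot D^{-1}\nabla\phi\rangle+O(\mathcal R).
$$

By (1),

$$
-\int\langle r\cdot\nabla\phi\rangle=\langle f\phi(0,\cdot)\rangle-\int\langle v\phi\rangle=\mathcal S/s^2+O(\mathcal R).
$$

In the second integral, mode $k$ contributes $|f_k|^2[\,|k|/(s^2\omega_k^2)+O(\omega_k^{-2})]$, where the error comes from the cutoff. That integral therefore also equals $\mathcal S/s^2+O(\mathcal R)$, and

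$$
A_1+A_2=\mathcal S/s^2+O(\mathcal R). \tag{13}
$$

Equations (11)–(13) prove Theorem 2. $\square$

## 6. Finely spaced stripes

We prove Theorem 3, with $M=d$ and $\bar\beta=\beta_c$.

**The surface without gravity.** This is the surface of Boruvka and Neumann [9]. We construct it in the form that we need. With $\nu=\xi+i\tau\in Q\setminus\{\xi_C\}$, set

$$
x=sd\,G,\qquad\Omega=(x_\xi-ix_\tau)\,d\nu,\qquad
\mathrm dy=\operatorname{Im}(\cosh\nu\;\Omega),\qquad\mathrm dz=-\operatorname{Re}(\sinh\nu\;\Omega).
$$

The holomorphic vector $(1,-i\cosh\nu,-\sinh\nu)\Omega$ is null. It does not vanish, because the Green function of a simply connected domain has no critical points. So these formulas define a minimal immersion, with

$$
n=\frac{(\sinh\xi,\,-\sin\tau,\,\cos\tau)}{\cosh\xi},\qquad\mathrm dA=\cosh^2\xi\,|\nabla_\nu x|^2\,d\xi\,d\tau .
$$

The residue of $\Omega$ is $-sd/2\pi$, and $\cosh\xi_C=1/s$. Thus $z$ is single valued and $y$ has period $d$.

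The projection onto the half cylinder of $(x,y)$ is a local diffeomorphism, since $n_3>0$. It is proper, and it maps a loop around the pole once around the cylinder. Hence it is a diffeomorphism, and the surface is a graph $z=u(x,y)$. Denote its fields by $p^u$ and $W^u$.

By reflection, $G$ is smooth up to $\partial Q$, so the graph has finite area near the wall. On the sides $\tau=\pm\pi/2$, $y$ is constant. On the sides $\xi=\xi_j$, $y$ is strictly monotone and $p^u_1=\tanh\xi_j$. These two sides therefore cover two complementary arcs of the wall with the prescribed contact angles.

As $x\to\infty$, $p^u-\bar p=O(e^{-2\pi x/(sd)})$. Since $\operatorname{div}p^u=0$, we get $\langle p_1^u\rangle=\beta_c$ for all $x$, which fixes the lengths of the arcs at $cd$ and $(1-c)d$. After a translation, $p_1^u=\beta$ on the wall. Note also that $|p_1^u|\le b$ everywhere.

Let $N^*(p)=J_1(p)-J_1(\bar p)-s^{-3}(p_1-\beta_c)$. Its average at $p^u$ is $\langle-u_x\rangle-\sinh\xi_C$. We have $-u_x\,\mathrm dx\,\mathrm dy=n_1\mathrm dA$, and the integral of $|\nabla_\nu x|^2$ over $\{x<X\}$ is $sdX$. Therefore

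$$
d\int\langle N^*(p^u)\rangle=\tfrac12\iint_Q(\sinh2\xi-\sinh2\xi_C)|\nabla_\nu x|^2=\iint_Qx^2\sinh2\xi=\Lambda d^2. \tag{14}
$$

For the middle equality, write $|\nabla_\nu x|^2=\frac12\nabla_\nu^2(x^2)$ and apply Green's formula. There is no boundary term on $\partial Q$, where $x=0$. There is none at the pole, because the bracket vanishes there.

**Matching to the meniscus.** Here $\mathcal S\le Cd$, so (7) is $O(d)$. Let $X=d^{3/4}$, and choose $x_*\in(X/2,X)$ at which $\langle W|r|^2\rangle\le Cd^{1/4}$. Since $W\le C(1+W|r|^2)$, the oscillation of $h(x_*,\cdot)$ is at most

$$
d\,\langle W|r_2|\rangle\le Cd^{9/8}=o(d).
$$

For the same reason $\int_0^X\langle W\rangle\le CX$. As $\langle v\rangle(0)=O(d)$, it follows that $\langle v\rangle=O(X)$ and $\langle r_1\rangle=O(X^2)$ on $(0,X)$. Integration by parts on $x>x_*$ now gives

$$
\int_{x_*}^\infty\langle\mathcal E(p,p^0)+v^2\rangle=\langle r_1v\rangle(x_*)=o(d).
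$$

Insert this in (5), and use $|N-N^*(p)|+|1-\chi|\le Cx$ and $X^2=o(d)$. We obtain

$$
\bar h-F(\beta_c)=\int_0^{x_*}\langle N^*(p)\rangle+o(d). \tag{15}
$$

Next, let $T=h-u-\text{const}$, normalized by $\langle T\rangle(x_*)=0$. Since $x_*/d\to\infty$, we have $\sup|T(x_*,\cdot)|=o(d)$. Integrating in $x$ gives $\langle|T|\rangle\le CX$ on $(0,x_*)$. The fields $p$ and $p^u$ have the same normal component on the wall, so

$$
\int_0^{x_*}\langle\mathcal E(p,p^u)\rangle=-\langle(p_1-p_1^u)T\rangle(x_*)-\int_0^{x_*}\langle hT\rangle=o(d). \tag{16}
$$

Fix a small $\alpha>0$. For $x\ge\alpha d$, $|p^u|$ is bounded away from $1$, uniformly in $d$. By (ii) and $\nabla N^*(\bar p)=0$,

$$
|N^*(p)-N^*(p^u)|\le C_\alpha\big(|p^u-\bar p|\,|p-p^u|+\mathcal E(p,p^u)\big).
$$

Since $\int\langle|p^u-\bar p|^2\rangle=O(d)$, equation (16) and Cauchy–Schwarz show that this region contributes $o(d)$ to the difference of the two integrals.

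For $x\le\alpha d$ we use $|N^*|\le CW$ and

$$
W\le C\big(B(p)+\mathcal E(p,p^u)\big).
$$

Indeed, if $|p_1|\le b_1$ then $W\le CB$, and otherwise $|p-p^u|\ge b_1-b$. By (2) and (16), $\int_0^{\alpha d}\langle W\rangle\le C\alpha d+o(d)$. By scaling, $d^{-1}\int_0^{\alpha d}\langle W^u\rangle$ is independent of $d$, and it tends to zero with $\alpha$.

Letting $d\to0$ and then $\alpha\to0$, we may replace $p$ by $p^u$ in (15). The integral of $N^*(p^u)$ beyond $x_*$ is $o(d)$, so (14) proves Theorem 3. $\square$

To summarize, the Cassie meniscus is a mean field whose error is controlled for every stripe pattern. Its leading corrections are now known at finite contrast, and they determine the crossover density for narrow stripes. Our constants are not optimized and deteriorate near complete wetting. The crossover estimate of [1] fails in the narrow limit for random stripes as well as for equidistant ones. Defects that also vary in the vertical direction, and hence cause hysteresis, are not covered here.
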